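\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
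\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Diophantine stability in non-abelian $\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime, $G$ any finite $\ell$-group and $A/\Q$ an abelian variety whose mod $\ell$ Galois image contains $-1$. We prove that $A(K) = A(K \cap \Q(\mu_{\ell^\infty}))$ for $100\%$ of $G$-extensions $K/\Q$, ordered by the product of the ramified primes. We also obtain finiteness results for $\Sha(A/K)[\ell^\infty]$ and determine the power of the logarithm in the count of these fields.
\end{abstract}

\maketitle

\section{Introduction}
Fix an abelian variety $A/\Q$ and a finite group $G$. If $K/\Q$ is a Galois extension with group $G$, then $A(K) \otimes \mathbb{C}$ is a representation of $G$. Conjecturally, an irreducible representation $\rho$ occurs in it with multiplicity equal to the order of vanishing of $L(A, \rho, s)$ at $s = 1$. When $G$ has odd order, no non-trivial $\rho$ is self-dual, so no root number forces a zero. The minimalist philosophy then predicts that all of these multiplicities vanish for almost all $K$. Is this true?

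\begin{mydef}[Mazur--Rubin \cite{MR}]
A variety $V/k$ is \emph{Diophantine stable} for an extension $K/k$ if $V(K) = V(k)$.
\end{mydef}

We answer the question for groups of odd prime power order, under one hypothesis on $A$. Write $\ram(K)$ for the product of the primes ramifying in $K$, and put $K^\cyc = K \cap \Q(\mu_{\ell^\infty})$.

\begin{theorem}
\label{tMain}
Let $\ell$ be an odd prime and let $G$ be a non-trivial finite $\ell$-group. Let $A/\Q$ be an abelian variety such that some element of $G_\Q$ acts on $A[\ell]$ as $-1$. Among the $G$-extensions $K/\Q$ with $\ram(K) \leq X$, the proportion satisfying
\[
A(K) = A(K^\cyc) \quad \text{and} \quad \corank \Sel_{\ell^\infty}(A/K) = \corank \Sel_{\ell^\infty}(A/K^\cyc)
\]
tends to $1$ as $X \to \infty$. The same holds within the subfamily $K^\cyc = \Q$. In particular, $A$ is Diophantine stable for $100\%$ of the $G$-extensions of $\Q$ that are disjoint from $\Q(\mu_{\ell^\infty})$.
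\end{theorem}

The field $K^\cyc$ takes finitely many values. It appears because a cyclotomic subfield can accumulate in this ordering, as was discovered by Koymans--Pagano \cite{KPfair}. For a non-CM elliptic curve, the hypothesis on $A[\ell]$ holds for all but finitely many $\ell$ \cite{Serre}. For an arbitrary $A$ it holds for a set of primes of positive density. Indeed, by a theorem of Serre (see \cite{Win}) there is an integer $c_A$ such that every $\ell$-adic image contains all $c_A$-th powers of homotheties, so any $\ell \equiv 1 \bmod 2c_A$ will do.

Most earlier work concerns abelian $G$. David--Fearnley--Kisilevsky \cite{DFK} gave precise conjectures for elliptic curves and cyclic groups of odd prime order. Mazur--Rubin \cite{MR} constructed infinitely many Diophantine stable cyclic $\ell$-extensions for suitable simple $A$ and a positive density of $\ell$. Kriz--Nordentoft \cite{KN} and Fischer--Nordentoft \cite{FN} found many abelian extensions without rank growth by means of $L$-functions. Klagsbrun--Mazur--Rubin \cite{KMR} and Keliher--Park \cite{KePa} studied the distribution of Selmer ranks in cyclic extensions of prime degree. Density one statements come from the work of Smith \cite{Smith}, who treats the degree $\ell$ twists of a fixed Galois module under technical conditions.

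For a general $\ell$-group, the closest result that we know of is due to Pathak--Ray \cite{PR}. For $\ell \geq 5$ and an elliptic curve with trivial $\ell$-Selmer group and surjective mod $\ell$ representation, they give a lower bound for the number of $G$-extensions of bounded discriminant over which the Selmer group stays trivial. It agrees with the expected number of all $G$-extensions up to a power of the logarithm. Theorem \ref{tMain} gives density one, and places no restriction on the dimension, the rank or the Selmer group of $A$.

\subsection{The Tate--Shafarevich group}
The Selmer corank is the sum of the Mordell--Weil rank and the corank of $\Sha[\ell^\infty]$. We therefore obtain the following.

\begin{corollary}
\label{cSha}
In the situation of Theorem \ref{tMain}, suppose that $\Sha(A/\Q)[\ell^\infty]$ is finite. Then $\Sha(A/K)[\ell^\infty]$ is finite for $100\%$ of the $G$-extensions $K/\Q$ with $K^\cyc = \Q$.
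\end{corollary}

By Kolyvagin's theorem \cite{Kol}, the finiteness assumption holds for elliptic curves of analytic rank at most one.

\subsection{Counting $\ell$-extensions}
A density statement requires some knowledge of the family. By a \emph{type} we mean a normal subgroup $N_0$ of $G$ together with a surjection $\phi_0: G_\Q \to G/N_0$ cutting out a field $K_0 \subseteq \Q(\mu_{\ell^\infty})$. Let $\mathcal{F}(X)$ be the set of surjections $\phi: G_\Q \to G$ lifting $\phi_0$ whose field $K$ satisfies $K^\cyc = K_0$ and $\ram(K) \leq X$. There are finitely many types, and every surjection has exactly one type. Only finitely many surjections have $N_0 = 1$.

Put $e = \ell|G|$. For $g \in N_0$ and a prime $p \neq \ell$ define
\[
\nu(g, p) = \frac{|\{y \in \phi_0(\Frob_p) : ygy^{-1} = g^p\}|}{|N_0|},
\]
where $\phi_0(\Frob_p)$ is viewed as a coset of $N_0$. This depends only on $g$ and $p \bmod e$. Set
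\begin{equation}
\label{eb}
b = \avg_{p \in (\Z/e\Z)^\ast} \ \sum_{g \in N_0 - \{1\}} \nu(g, p).
\end{equation}
By Burnside's lemma, $b$ is the number of orbits on $N_0 - \{1\}$ of the maps $g \mapsto y g^{1/p} y^{-1}$ with $y \in \phi_0(\Frob_p)$.

\begin{theorem}
\label{tCount}
For every type with $N_0 \neq 1$ we have $|\mathcal{F}(X)| = X (\log X)^{b - 1} (\log \log X)^{O(1)}$.
\end{theorem}

When $N_0 = G$, the integer $b$ is the number of conjugacy classes of non-trivial cyclic subgroups of $G$. This is the exponent expected once cyclotomic subfields are removed, see \cite{KPfair, LS}.

\subsection{Proof structure}
In Section \ref{sPar} we describe $G$-extensions by attaching an element of $G$ to each ramified prime, as Koymans--Pagano \cite{KPnil} do. Such a labelling comes from a field if and only if one relation holds at each ramified prime. Since $G$ is nilpotent, these relations are determined by functions that each involve a bounded number of the primes. The Gowers--Cauchy--Schwarz inequality removes all such functions from a sum over sufficiently many primes.

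We use this principle twice. In Section \ref{sCount} it gives Theorem \ref{tCount}, and shows that every label occurs at many primes in almost all fields. For a given representation of $G$, we then vary $k$ primes whose label acts as a scalar. Together with the criterion of Section \ref{sCrit}, this reduces Theorem \ref{tMain} to Theorem \ref{tTwist}. That is a statement about degree $\ell$ twists of a lattice of large conductor, with the twists restricted to a sparse set. It is proved in Sections \ref{sMatrix} and \ref{sOsc}. The $j$-th step of the descent is governed by a symbol in $j$ primes. Once $j$ is large in terms of the nilpotency class, this symbol cannot correlate with the sparse set.

\begin{remark}
Differencing higher descent pairings over a cube of twists, so that they become Frobenius symbols, is Smith's idea \cite{Smith}. A trilinear large sieve for R\'edei symbols is due to Koymans--Smith \cite{KS}. Silent primes were introduced by Mazur--Rubin \cite{MR}. Choosing generators of inertia at random, in order to make a character sum oscillate, is a device of Koymans--Rome \cite[Section 8]{KR}. Our uniformity in the conductor comes from the work of Lemke Oliver--Smith \cite{LOS}.
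\end{remark}

\subsection{Notations and conventions}
\begin{itemize}
\item We fix $\ell$, $G$, $A \neq 0$ and a type with $N_0 \neq 1$. The nilpotency class of $G$ is $c$, and $k \geq c + 2$ is a fixed integer. Implied constants and the positive constants $C, \delta$ may depend on these data, unless stated otherwise. We assume that $X$ is large.
\item $m_0$ is the product of $\ell$ and the primes of bad reduction of $A$. We put $E_0 = \Q(\mu_e)$ and $E_1 = E_0(A[\ell])$. Note that $K_0 \subseteq E_0$.
\item $L = \log \log X$, $Z = \exp(L^3)$ and $Y = \exp(L^{10})$. A prime is \emph{large} if it exceeds $Y$, and \emph{small} otherwise.
\item A large prime $q$ is \emph{silent} if $q \equiv 1 \bmod e$ and $\Frob_q$ acts on $A[\ell]$ as $-1$.
\item $G_p$ is a decomposition group at $p$, and $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S \cup \{\infty\}$. For an $\FF_\ell[G_\Q]$-module $M$ we put $M^\ast = \Hom(M, \mu_\ell)$. We write $\mu_\ell$ additively, view local invariants in $\FF_\ell$, and let $\ee$ be a non-trivial additive character of $\FF_\ell$. For Poitou--Tate duality and the Greenberg--Wiles formula we refer to \cite[Chapter VIII]{NSW}.
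\end{itemize}

Let $\iota \in G_\Q$ be the prime-to-$\ell$ part of an element acting as $-1$ on $A[\ell]$. Then $\iota$ acts as $-1$ on $T_\ell A$ and trivially on every $\ell$-extension of $\Q$. By the Weil pairing it fixes $\mu_{\ell^\infty}$. In particular, silent primes have positive density.

\section{Parametrisation of $\ell$-extensions}
\label{sPar}
Let $\mathcal{P}$ be the set of primes $p \leq X$ with $p \equiv 1 \bmod \ell$. Let $\mathcal{G}$ be the Galois group of the maximal pro-$\ell$ extension of $\Q$ unramified outside $\mathcal{P} \cup \{\ell\}$. Every member of $\mathcal{F}(X)$ factors through $\mathcal{G}$. Fix an inertia element $\tau_\ell \in \mathcal{G}$ at $\ell$ that generates the Galois group of the cyclotomic $\Z_\ell$-extension. For $p \in \mathcal{P}$, let $\tau_p$ generate an inertia group at $p$, and let $\sigma_p$ be a Frobenius element in the corresponding decomposition group. Let $F$ be the free pro-$\ell$ group on symbols $x_p$ with $p \in \mathcal{P} \cup \{\ell\}$.

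\begin{theorem}[{Koch \cite[Section 11.4]{Koch}}]
\label{tKoch}
The map $F \to \mathcal{G}$, $x_p \mapsto \tau_p$, is surjective. If $y_p \in F$ is any preimage of $\sigma_p$, then its kernel is the closed normal subgroup generated by the elements $r_p = y_p x_p y_p^{-1} x_p^{-p}$ with $p \in \mathcal{P}$. Setting some of the generators equal to $1$ gives a presentation of the largest quotient of $\mathcal{G}$ unramified at the corresponding primes.
\end{theorem}

A \emph{labelling} is a homomorphism $\theta: F \to G$. We call $g_p = \theta(x_p)$ the \emph{label} of $p$, and the product of the primes with $g_p \neq 1$ the \emph{support}. A labelling is \emph{valid} if $\theta(r_p) = 1$ for all $p \in \mathcal{P}$ dividing the support. Valid labellings are the same as homomorphisms $\mathcal{G} \to G$, and the support is then the product of the ramified primes.

\subsection{A random presentation}
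The quantities that we wish to count do not depend on the choices above, so we may make these choices at random. Independently for each $p \in \mathcal{P}$, replace $(\tau_p, \sigma_p)$ by $(\gamma \tau_p^u \gamma^{-1}, \gamma \sigma_p \gamma^{-1})$, with $\gamma \in \mathcal{G}$ and $u \in \Z_\ell^\ast$ independent and Haar random. Then choose the $y_p$ independently and Haar randomly in their fibres. We write $\EE$ for the expectation.

For $q \in \mathcal{P}$ let $\chi_q: G_\Q \to \FF_\ell$ be the character of conductor $q$ with $\chi_q(\tau_q) = 1$. We also view it as a Dirichlet character. For $p \neq q$, the exponent sum of $x_q$ in $y_p$ is $\chi_q(p)$ modulo $\ell$.

For an integer $m$, let $F_m$ and $\mathcal{G}_m$ be the quotients obtained by killing the $x_p$ with $p \nmid \ell m$. The \emph{$m$-data} consist of $\tau_p$, $\sigma_p$ and the image of $y_p$ in $F_m$, for the primes $p \in \mathcal{P}$ dividing $m$.

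\begin{lemma}
\label{lRandom}
Condition on the $m$-data, and let $q$ run through the primes of $\mathcal{P}$ not dividing $m$. Then the characters $\chi_q$ and the images of the $y_q$ in $F_m$ are all independent. Each $\chi_q$ is uniform among the $\ell - 1$ characters of conductor $q$. The image of $y_q$ is a Haar random preimage of a Haar random conjugate of $\Frob_q \in \mathcal{G}_m$.
\end{lemma}

\begin{proof}
By Theorem \ref{tKoch}, the kernel of $F \to \mathcal{G}$ surjects onto that of $F_m \to \mathcal{G}_m$. Given all the $\tau_p$ and $\sigma_p$, the images of the $y_p$ are therefore independent and Haar distributed on fibres of $F_m \to \mathcal{G}_m$. This map depends only on the $\tau_p$ with $p \mid m$. Finally, $\chi_q$ depends only on the exponent $u$ chosen at $q$, and $\sigma_q$ only on the element $\gamma$.
\end{proof}

\subsection{Dependence on the primes}
Let $N$ be a normal subgroup of $G$, with lower central series $N = N^{(1)} \supseteq N^{(2)} \supseteq \cdots$. Put $D = \{0, \dots, j\}$, and let $q_0, \dots, q_j$ be distinct primes whose labels under $\theta$ lie in $N$. For $I \subseteq D$, let $\theta_I$ be the labelling obtained by changing the label of $q_i$ to $1$ for all $i \notin I$.

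\begin{lemma}
\label{lCube}
Let $y \in F$. The following hold, by rules that do not depend on $y$, $\theta$ or the $q_i$.
\begin{enumerate}
\item[(a)] The values $\theta_I(y)$ with $I \neq D$ determine $\theta_D(y)$ modulo $N^{(j + 1)}$.
\item[(b)] The values $\theta_I(y)$ with $I \not\supseteq D - \{0\}$ determine $\theta_D(y) \theta_{D - \{0\}}(y)^{-1}$ modulo $N^{(j + 1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Host--Kra cube group, see \cite[Appendix E]{GT}. For $h \in G$ and $J \subseteq D$, let $h^{[J]}$ be the tuple indexed by $I \subseteq D$ with entry $h$ if $I \supseteq J$ and entry $1$ otherwise. We have $[h^{[J]}, h'^{[J']}] = [h, h']^{[J \cup J']}$. Hence the products $\prod_J h_J^{[J]}$, taken in order of increasing $|J|$, with $h_\emptyset \in G$ and $h_J \in N^{(|J|)}$ for $J \neq \emptyset$, form a group. It contains $(\theta_I(y))_I$ when $y$ is a generator, and thus for all $y$.

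Suppose that two elements $a, a'$ of this group agree on a family of sets $I$ that is closed under taking subsets. By induction on $|J|$, the factors $h_J$ of $a^{-1}a'$ are trivial for all $J$ in the family. In case (a) only $h_D \in N^{(j + 1)}$ remains. In case (b) the factor $h_{D - \{0\}}$ also remains, but it cancels in $a'_D (a'_{D - \{0\}})^{-1}$ modulo $N^{(j+1)}$.
\end{proof}

\section{Criterion for Diophantine stability}
\label{sCrit}
Let $\zeta$ be a primitive $\ell$-th root of unity, $O = \Z_\ell[\zeta]$ and $\pi = \zeta - 1$. For a Galois lattice $\Lambda$ we write $H^1_f(-, \Lambda)$ for the preimage of the Bloch--Kato subgroup $H^1_f(-, \Lambda \otimes \Q_\ell)$.

\begin{mydef}
Let $M$ be a non-zero finite Galois module. A class $v \in H^1(\Q, M)$ is \emph{full} if its image in $H^1(\Q, M/M')$ is non-zero for every proper submodule $M'$.
\end{mydef}

Let $\Pi \subseteq \Aut(T_\ell A) \times G$ be the preimage of the image of $G_\Q$ in $\Aut(T_\ell A) \times G/N_0$. By Faltings' theorem \cite{Fal}, the $\Pi$-module $V_\ell A \otimes \Q_\ell[G]$ is semisimple. Let $\mathbb{V}$ be an irreducible constituent on which $N_0$ acts non-trivially.

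The group $\Pi$ acts by conjugation on the image of $N_0$ in $\Aut(\mathbb{V})$, and it does so through the $\ell$-group $G$. We may therefore fix $g_{\mathbb{V}} \in N_0$ whose image has order $\ell$ and commutes with $\Pi$. By irreducibility it has no fixed vector. Letting $\zeta$ act as $g_{\mathbb{V}}$, every $\Pi$-stable lattice $\Lambda \subset \mathbb{V}$ becomes an $O$-module.

There are finitely many such lattices up to scaling. Indeed, fix one of them, $\Lambda_0$. By compactness there is an $r$ such that the $\Pi$-span of any primitive vector of $\Lambda_0$ contains $\ell^r \Lambda_0$. Choosing representatives for all $\mathbb{V}$ gives a finite list, whose members we call \emph{test lattices}.

\begin{lemma}
\label{lCrit}
Let $\phi \in \mathcal{F}(X)$ have field $K$, and suppose that $N_0$ is generated by inertia groups at large primes. Suppose that for no test lattice $\Lambda$ does $H^1_f(\Q, \Lambda)$ contain a class whose reduction modulo $\pi$ is full. Then $A(K) = A(K_0)$, and the $\ell^\infty$-Selmer groups of $A$ over $K$ and $K_0$ have the same corank.
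\end{lemma}

\begin{proof}
Inertia at large primes acts trivially on $T_\ell A$, so $G_\Q$ surjects onto $\Pi$. The module $V_\ell A \otimes \Q_\ell[G]$ is the rational Tate module of the Weil restriction of $A$ from $K$, and its $N_0$-invariants are that of the Weil restriction from $K_0$. Hence both the ranks and the Selmer coranks agree if $H^1_f(\Q, \mathbb{V}) = 0$ for every $\mathbb{V}$ as above.

Suppose that $x \in H^1_f(\Q, \mathbb{V})$ is non-zero, and let $S$ be a sufficiently large finite set of primes. The groups $H^1(G_S, \Lambda)$ are finitely generated, and they are torsion-free because $\iota$ acts as $-1$. An infinite descending chain of stable lattices contains infinitely many multiples of one lattice. So there is a minimal $\Lambda$ with $x \in H^1(G_S, \Lambda)$. If $x$ vanished in $H^1(\Q, \Lambda/\Lambda')$ for a stable lattice $\pi\Lambda \subseteq \Lambda' \subsetneq \Lambda$, then it would come from $\Lambda'$. Thus $x \bmod \pi$ is full. After scaling, this contradicts the hypothesis.

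Finally, take $P \in A(K)$, and let $\sigma$ lie in the inertia group of a prime above a large prime $p$. Since $\sigma \in N_0$ and the ranks agree, $\sigma P - P$ is torsion. It also reduces to zero. Reduction is injective on torsion, as the ramification index is less than $p - 1$. Hence $\sigma P = P$, and so $P \in A(K_0)$.
\end{proof}

\section{Analytic tools}
\subsection{The Chebotarev density theorem for most fields}
We will apply Chebotarev's theorem only to Galois extensions of $\Q$ that are $\ell$-extensions of $E_0$ or of $E_1$. Their degrees will be at most a constant $D_0$ depending on $G$, $A$ and $k$. We call such fields \emph{admissible}.

\begin{theorem}[{Lemke Oliver--Smith \cite[Definition 1.8 and Theorem 1.9]{LOS}}]
\label{tLOS}
For every $\epsilon > 0$ there are $C, \delta > 0$ such that the following holds. Outside a set of \emph{bad} fields, every non-trivial Galois extension $\Omega/\Q$ of degree at most $D_0$ satisfies
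\[
\sum_{p \leq x} \chi(\Frob_p) \ll x \exp(-\delta \sqrt{\log x}) \quad \text{for } x \geq (\log |\mathrm{Disc}(\Omega)|)^C
\]
for all faithful irreducible characters $\chi$ of $\Gal(\Omega/\Q)$. The number of bad fields of absolute discriminant at most $t$ is $O(t^\epsilon)$.
\end{theorem}

To a field attach the product $n$ of its ramified primes not dividing $m_0$. If the degree is at most $D_0$, the discriminant is $O(n^{D_0})$. Let $\mathcal{E}$ be the set of integers $Z < n \leq \exp((\log X)^2)$ attached to bad fields. We take $\epsilon$ so small that $\mathcal{E}$ has $O(t^{1/4})$ elements up to $t$. Define
\[
W(m) = \frac{1}{Z} + \sum_{n \in \mathcal{E}} \left(\frac{\gcd(n, m)}{n}\right)^{1/2}.
\]

\begin{lemma}
\label{lW}
We have $W(m) \leq W(m')$ if $m \mid m'$. Moreover:
\begin{enumerate}
\item[(a)] $\sum_{m \leq X} W(m) \ll X Z^{-1/5}$.
\item[(b)] If $x \geq Y$ and $Q$ is a set of at least $x^{3/4}$ primes in $(x, 2x]$, then $\avg_{q \in Q} W(mq) \leq (1 + Y^{-1/5}) W(m)$.
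\item[(c)] Let $m \leq \exp((\log X)^2)$ satisfy $W(m) < 1$, and let $\Omega$ be admissible and unramified outside $mm_0$. For $x \geq Y$, Chebotarev's theorem for the primes up to $x$ holds in $\Omega$ with error $O(x \exp(-\delta L^5))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contribution of $n \in \mathcal{E}$ to (a) is at most $\sum_{d \mid n} (d/n)^{1/2} X/d \ll X n^{-1/2 + 1/100}$, and (a) follows. In (b), the term belonging to $n$ changes only if $q \mid n$, and then by a factor at most $(2x)^{1/2}$. There are $O((\log X)^2)$ such $q$.

For (c), each non-trivial irreducible character of $\Gal(\Omega/\Q)$ is a faithful character for a Galois subfield $\Omega'$. If $\Omega'$ is not bad, we apply Theorem \ref{tLOS}. If it is bad, then its attached integer is at most $Z$, since no element of $\mathcal{E}$ divides $m$. Thus $\log |\mathrm{Disc}(\Omega')| \ll L^3$, and the theorem of Lagarias--Odlyzko \cite{LO} gives the required bound up to the contribution of an exceptional zero. By Stark \cite[Theorem 3]{Stark}, such a zero belongs to a quadratic subfield. That subfield lies in the fixed field $E_1$, so the zero is bounded away from $1$.
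\end{proof}

\subsection{Boxes}
Cut $(Y, X]$ into intervals of the form $(x, x(1 + 1/Z)]$. For $E \in \{E_0, E_1\}$, an \emph{$E$-cell} is the set of primes of $\mathcal{P}$ in one interval with a given Frobenius class in $\Gal(E/\Q)$. A non-empty cell has $\gg x/(Z \log x)$ elements, so Lemma \ref{lW}(b) applies to it. By Lemma \ref{lW}(c), the Frobenius elements of a cell in an admissible field $\Omega \supseteq E$ unramified outside $mm_0$ are equidistributed among the elements above the class of the cell, with error $O(W(m))$. This statement is trivially true if $W(m) \geq 1$.

An \emph{$E$-box} is given by a set of small primes and a list of $E$-cells in distinct intervals, each carrying a non-trivial label. Its members are the labellings obtained by choosing one prime from each cell. We require that all supports are at most $X$ and have at most $C_0 L$ prime factors, for a large constant $C_0$.

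All but $O(X/(\log X)^2)$ labellings with support at most $X$ lie in exactly one $E$-box. Indeed, a support $n$ carries at most $|G|^{\omega(n)}$ labellings, so those with $\omega(n) > C_0L$ are acceptable. Among the remaining $n$, only $O(XL/Z)$ have two prime factors in one interval or exceed $X(1 + 1/Z)^{-C_0L}$.

A \emph{slice} of a box is obtained by fixing the primes in some of the cells. We write $m$ for the product of all fixed primes, including the small ones. An error in an average over a slice is \emph{negligible} if it is
\[
O\big(\exp(CL^2) W(m)^\delta\big).
\]
We use the same word for the average of such errors over the slices of a box, and for sums of $\exp(O(L^2))$ such averages. By Lemma \ref{lW}(a) and H\"older's inequality, negligible errors, weighted by the sizes of the boxes, add up to $O(X/(\log X)^2)$.

\begin{lemma}
\label{lEqui}
Condition on the $m$-data. Let $\Theta$ be a surjection from $F_m$ onto a group $H$ of bounded order, and let $\Phi: H \to \mathbb{C}$ be bounded by $1$. Suppose that $\Phi(h\Theta(z)) = \lambda \Phi(h)$ for all $h$, where $\lambda \neq 1$ and $z$ lies in the normal closure of the $x_p$ with $p$ large. Then for every cell $Q$ containing no divisor of $m$,
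\[
\avg_{q \in Q} \EE \, \Phi(\Theta(y_q)) \ll W(m).
\]
\end{lemma}

\begin{proof}
The quotient of $H$ by the image of the relations is the Galois group of a field $\Omega'$. Put $\Omega = \Omega' E$. Consider the pairs $(h, \sigma) \in H \times \Gal(\Omega/\Q)$ with the same image in $\Gal(\Omega'/\Q)$ and with $\sigma$ above the class of $Q$. By Lemma \ref{lRandom} and equidistribution, the left hand side is the mean of $\Phi(h)$ over these pairs, up to $O(W(m))$. Large primes are unramified in $E$, so some $\sigma_z \in \Gal(\Omega/E)$ has the same image as $\Theta(z)$. Multiplication by $(\Theta(z), \sigma_z)$ permutes the pairs, and so the mean is zero.
\end{proof}

\subsection{Box norms}
For a function $f$ on $Q_1 \times \dots \times Q_j$, the box norm is defined by
\[
\|f\|^{2^j} = \avg_{q_i^0, q_i^1 \in Q_i} \ \prod_{\omega \in \{0, 1\}^j} f^{(\omega)}(q_1^{\omega_1}, \dots, q_j^{\omega_j}),
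\]
where $f^{(\omega)}$ is $f$ or $\overline{f}$ according to the parity of $\sum \omega_i$. We call a partition of the product \emph{simple} if it has $\exp(O(L^2))$ parts and is given by the values of functions that each ignore at least one coordinate. The Gowers--Cauchy--Schwarz inequality \cite[Appendix B]{GT} shows that every part $\mathcal{B}$ of a simple partition satisfies
\begin{equation}
\label{eGCS}
\Big|\sum_{\mathbf{q} \in \mathcal{B}} f(\mathbf{q})\Big| \leq \|f\| \prod_i |Q_i|.
\end{equation}

\section{Distribution of the labels}
\label{sCount}
For a prime $p$ with label $g_p$, let $f_p: G \to \{0, 1\}$ be the indicator function of $\{y : yg_py^{-1} = g_p^p\}$. It depends only on the cell of $p$ and its label, and the relation at $p$ reads $f_p(\theta(y_p)) = 1$.

Let $N = H_1 \supset H_2 \supset \dots \supset 1$ be normal subgroups of $G$ with abelian successive quotients. Then
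\begin{equation}
\label{eFourier}
f_p = f_p^N + \sum_j \sum_{\lambda \neq 1} f_{p, j, \lambda}, \qquad f_{p, j, \lambda}(y) = \avg_{h \in H_j} \overline{\lambda(h)} f_p(yh).
\end{equation}
Here $f_p^N$ is the average of $f_p$ over cosets of $N$, and $\lambda$ runs through the characters of $H_j/H_{j + 1}$. We have $f_{p, j, \lambda}(yh) = \lambda(h) f_{p, j, \lambda}(y)$ for $h \in H_j$. Expanding a product of the $f_p$ gives the \emph{main term} $\prod f_p^N$ and $\exp(O(L))$ other terms. The \emph{depth} of such a term is the largest $j$ occurring in it.

\subsection{The lower bound}
\begin{proposition}
\label{pLower}
Consider an $E_0$-box in which no small prime other than $\ell$ occurs, $g_\ell$ lifts $\phi_0(\tau_\ell)$, and the set of labels of the cells is exactly $N_0 - \{1\}$. The expected proportion of its members lying in $\mathcal{F}(X)$ is $\prod_{p \neq \ell} \nu(g_p, p)$, up to a negligible error.
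\end{proposition}

\begin{proof}
Every valid member lies in $\mathcal{F}(X)$. Apply (\ref{eFourier}) with $N = N_0$ and with each $H_j/H_{j + 1}$ central of order $\ell$ in $G/H_{j + 1}$. The main term is exactly $\prod \nu(g_p, p)$.

Take a term of depth $j$, an element $z \in H_j - H_{j + 1}$ and a cell with label $z$. Let $q$ vary in this cell and fix all other primes. The function $f_q$ is invariant under $y \mapsto yz$, so $f_{q, j, \lambda} = 0$ for $\lambda \neq 1$. We may therefore assume that the factor $f$ at $q$ is invariant under $H_j$.

Let $\theta'$ be the labelling with $q$ removed. For $p \neq q$ we have $\theta(y_p) \equiv \theta'(y_p) z^{\chi_q(p)} \bmod H_{j + 1}$. Our term is thus a bounded function of the $m$-data multiplied by
\[
f(\theta'(y_q)) \, \ee(\chi_q(a)).
\]
Here $a$ is a product of powers of primes dividing $m$, and is not an $\ell$-th power. We condition on the $m$-data and use Lemma \ref{lRandom}. The mean of the first factor depends only on $\Frob_q$ in an $\ell$-extension $\Omega'/\Q$. The mean of the second is $1$ if $a$ is an $\ell$-th power modulo $q$, and $-1/(\ell - 1)$ otherwise.

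The group $\Gal(\Omega'E_0/\Q)$ is nilpotent. Since $\ell$ is odd, $\Gal(\Q(\mu_\ell, a^{1/\ell})/\Q)$ is not. Hence $a^{1/\ell} \notin \Omega'E_0$, and equidistribution in $\Omega'E_0(a^{1/\ell})$ shows that the average over $q$ is $O(W(m))$.
\end{proof}

\subsection{The upper bound}
A box can meet $\mathcal{F}(X)$ only if its labels generate $G$ and $g_p \in N_0$ for all $p \neq \ell$. We assume this. Call a label \emph{frequent} if at least $c$ cells carry it, and let $N$ be the normal closure of the frequent labels. For each frequent label, \emph{reserve} $c$ of its cells. Let $P$ be the set of unreserved cells with a frequent label. At most $c|G|$ cells lie outside $P$.

\begin{proposition}
\label{pUpper}
Consider an $E_0$-box, or an $E_1$-box with $N = N_0$. The expected proportion of its members lying in $\mathcal{F}(X)$ is at most $\prod_{p \in P} \nu(g_p, p)$, up to a negligible error.
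\end{proposition}

\begin{proof}
Let $\mathbf{1}_N$ be the indicator of the event that $\theta \bmod N$ is valid, lifts $\phi_0$, and has a field $K'$ with $K' \cap E_0 = K_0$. It does not depend on the primes with label in $N$. We bound membership of $\mathcal{F}(X)$ by $\mathbf{1}_N \prod_{p \in P} f_p(\theta(y_p))$, and apply (\ref{eFourier}) with $H_j = N^{(j)}$.

If $N = N_0$, the main term is $\mathbf{1}_N \prod \nu(g_p, p)$. Otherwise fix the primes outside $P$, condition on their data, and assume that $\mathbf{1}_N = 1$. The elements $\theta(y_p) \bmod N$ with $p \in P$ are then independent random Frobenius elements of $K'$. As $K' \cap E_0 = K_0$, each becomes equidistributed in $\phi_0(\Frob_p)$ as $p$ runs through its cell. So the main term contributes at most $\prod \nu(g_p, p) + O(L \cdot W(m))$.

Now take a term of depth $j$, and let $f = f_{q_0, j, \lambda}$ be one of its factors. The group $N^{(j)}/N^{(j + 1)}$ is generated by $j$-fold commutators of conjugates of frequent labels, and the conjugating elements matter only modulo $N$. As $j \leq c$, we can choose distinct reserved cells $Q_1, \dots, Q_j$, and words $h_1, \dots, h_j$ in the generators with label outside $N$, such that
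\[
z = [h_1 x_{q_1} h_1^{-1}, \dots, h_j x_{q_j} h_j^{-1}] \quad \text{satisfies} \quad \lambda(\theta(z)) \neq 1.
\]
Let $q_0 \in Q_0, \dots, q_j \in Q_j$ vary, and fix all other primes.

Each factor at a fixed prime $p$ depends only on $\theta(y_p) \bmod N^{(j + 1)}$. Apply Lemma \ref{lCube}(a) to these $y_p$, and Lemma \ref{lCube}(b) to $y_{q_0}$. This gives a simple partition of $Q_0 \times \dots \times Q_j$. On each part, our term is a bounded constant times
\[
f_\gamma(q_0, \dots, q_j) = f\big(\gamma \, \theta_{D - \{0\}}(y_{q_0})\big)
\]
for some $\gamma \in G$. By (\ref{eGCS}), it suffices to prove that $\EE \|f_\gamma\|^{2^{j + 1}} \ll W(m)$ for every $\gamma$.

Fix $q_i^0 \neq q_i^1$ in $Q_i$ for $1 \leq i \leq j$; coincidences contribute $O(1/Z)$. Put $m' = m \prod q_i^0 q_i^1$. For $\omega \in \{0, 1\}^j$, let $\theta_\omega$ be the labelling $\theta_{D - \{0\}}$ formed with the primes $q_i^{\omega_i}$. Set $\Theta = (\theta_\omega)_\omega: F_{m'} \to G^{\{0, 1\}^j}$. The remaining average in the box norm is
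\begin{equation}
\label{eInner}
\Big|\avg_{q_0 \in Q_0} \Phi(\Theta(y_{q_0}))\Big|^2, \qquad \Phi((h_\omega)_\omega) = \prod_\omega f^{(\omega)}(\gamma h_\omega).
\end{equation}
Form $z$ with the primes $q_i^0$. If $\omega \neq 0$, then $\theta_\omega$ kills an entry of the commutator, so $\theta_\omega(z) = 1$. Hence $\Phi(h\Theta(z)) = \lambda(\theta_0(z)) \Phi(h)$. Given the $m'$-data, the summands for different $q_0$ are independent. By Lemma \ref{lEqui}, the expectation of (\ref{eInner}) is $O(W(m'))$. Lemma \ref{lW}(b) completes the proof.
\end{proof}

\subsection{Summing over the boxes}
We call a labelling \emph{typical} if every $g \in N_0 - \{1\}$ is the label of at least $k$ silent primes.

\begin{proposition}
\label{pTypical}
The expected number of members of $\mathcal{F}(X)$ that are not typical is $O(X(\log X)^{b - 1 - \delta})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tCount} and Proposition \ref{pTypical}]
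Put $\nu(p) = \sum_{g \in N_0 - \{1\}} \nu(g, p)$. This has mean $b$ over the primes, and vanishes unless $p \equiv 1 \bmod \ell$. Let $h$ be a non-negative multiplicative function, supported on squarefree integers and bounded on primes. Then \cite[Theorem 01]{HT} gives
\begin{equation}
\label{eHT}
\sum_{n \leq X} h(n) \ll \frac{X}{\log X} \exp\Big(\sum_{p \leq X} \frac{h(p)}{p}\Big).
\end{equation}

We sum Proposition \ref{pUpper} over all $E_0$-boxes. At most $c|G|$ large primes are missing from the product. The total is therefore at most $L^{c|G|} \sum_{n \leq X} h(n) + O(X/(\log X)^2)$, where $h(p) = |G|$ for small $p$ and $h(p) = \nu(p) + |G|/L$ for large $p$. By (\ref{eHT}) this is $X(\log X)^{b - 1} L^{O(1)}$.

If some $g \in N_0 - \{1\}$ is not frequent, we may delete the summand $\nu(g, p)$ from $\nu(p)$. Since $\nu(g, p) \geq 1/|G|$ for $p \equiv 1 \bmod e$, this saves a power of $\log X$. If all of these $g$ are frequent, then $N = N_0$ and we may use $E_1$-boxes. Suppose that $g$ labels fewer than $k$ silent cells. We omit those cells from the product, and then delete $\nu(g, p)$ for silent $p$. This again saves a power of $\log X$, which proves Proposition \ref{pTypical}.

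For the lower bound we sum Proposition \ref{pLower}, with a fixed $g_\ell$. By (\ref{eHT}), the labellings that miss a label have total weight $O(X(\log X)^{b - 1 - \delta})$. It remains to bound from below the sum of $\prod_{p \mid n} \nu(p)$ over squarefree $n \leq X/\ell$ composed of large primes. Restricting to $n = n'p$ with $n' \leq X^{1/3}$ and $p > X^{1/2}$, we find that the sum is
\[
\gg \frac{X}{\log X} \prod_{Y < p \leq X^\delta} \Big(1 + \frac{\nu(p)}{p}\Big) \gg X (\log X)^{b - 1} L^{-10b}. \qedhere
\]
\end{proof}

\section{Reduction to cyclic twists}
\label{sRed}
We now state our main technical result. It concerns the following data.
\begin{itemize}
\item A squarefree integer $m \leq X$ with $O(L)$ prime factors, and distinct cells $Q_1, \dots, Q_k$ of silent primes not dividing $m$. Put $Q = \prod_i Q_i$.
\item A free $O$-module $T \neq 0$ of rank at most $2|G| \dim A$, with a continuous $O$-linear action of $G_\Q$ unramified outside $mm_0$. We assume that $\iota$ acts as $-1$, and that the composition factors of $M = T/\pi T$ occur in $A[\ell]$.
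\item Independent uniformly random characters $\chi_q: G_\Q \to \FF_\ell$ of conductor $q$, for $q \in \bigcup_i Q_i$. For $\mathbf{q} \in Q$, let $T_{\mathbf{q}}$ be the twist of $T$ by $\zeta^{\chi_{q_1} + \dots + \chi_{q_k}}$.
\end{itemize}

\begin{theorem}
\label{tTwist}
Let $\mathcal{A} \subseteq Q$ be a random subset, possibly depending on the $\chi_q$, such that
\begin{enumerate}
\item[(P1)] for $\mathbf{q} \in \mathcal{A}$, the representation $T_{\mathbf{q}} \otimes \Q_\ell$ is a direct summand of $V_\ell A'$ for some abelian variety $A'/\Q$;
\item[(P2)] for $c + 2 \leq j \leq k$ and fixed $q_{j + 1}, \dots, q_k$, the fibre of $\mathcal{A}$ is a union of parts of a simple partition of $Q_1 \times \dots \times Q_j$.
\end{enumerate}
Let $\mathcal{A}'$ be the set of $\mathbf{q} \in \mathcal{A}$ for which $H^1_f(\Q, T_{\mathbf{q}})$ contains a class with full reduction. Then, up to a negligible error,
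\[
\frac{\EE |\mathcal{A}'|}{|Q|} \leq C_1 \ell^{-k/2} \, \frac{\EE |\mathcal{A}|}{|Q|},
\]
where $C_1$ depends only on $G$ and $A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tMain} assuming Theorem \ref{tTwist}]
Each field corresponds to $|\Aut(G)|$ surjections, so it suffices to treat one type at a time. By Theorem \ref{tCount} and Proposition \ref{pTypical}, we may restrict to $E_1$-boxes of typical labellings in which $g_\ell$ lifts $\phi_0(\tau_\ell)$ and all other labels lie in $N_0$. Every valid member of such a box lies in $\mathcal{F}(X)$ and satisfies the first hypothesis of Lemma \ref{lCrit}.

Fix a test lattice $\Lambda \subset \mathbb{V}$ and put $g = g_{\mathbb{V}}$. In each box choose $k$ silent cells $Q_1, \dots, Q_k$ with label $g$. Fix the other primes and condition on the $m$-data. Let $\theta_{\mathbf{q}}$ be the labelling attached to $\mathbf{q} \in Q$, and let $\mathcal{A}$ be the set of $\mathbf{q}$ for which it is valid.

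Let $\overline{G}$ be the quotient of $G$ by the kernel of $N_0 \to \Aut(\mathbb{V})$, and let $\theta'$ be the labelling with the $q_i$ removed. The element $g$ is central of order $\ell$ in $\overline{G}$. Hence, as maps to $\overline{G}$,
\[
\theta_{\mathbf{q}} = \theta' \cdot g^{\chi_{q_1} + \dots + \chi_{q_k}}.
\]
So $\mathcal{A}$ is empty unless $\theta'$ induces a homomorphism $G_\Q \to \overline{G}$, which is a condition on the $m$-data. If it does, we combine this homomorphism with the action on $T_\ell A$ to make $\Lambda$ a Galois module $T$. For $\mathbf{q} \in \mathcal{A}$, the module $T_{\mathbf{q}}$ is $\Lambda$ with the action belonging to $\theta_{\mathbf{q}}$. Thus $T$ has the required properties, and (P1) holds with $A'$ a Weil restriction of $A$.

To check (P2), apply Lemma \ref{lCube}(a) with $N = G$. For a relation $r_p$ at a fixed prime we use the primes $q_1, \dots, q_j$. For $r_{q_i}$ with $i \leq j$ we use the other $j - 1 \geq c + 1$ of these primes. In both cases the value of the relation is determined by $O(1)$ functions with values in $G$, each of which ignores a coordinate.

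We apply Theorem \ref{tTwist} and sum over slices, boxes and test lattices. By Lemma \ref{lCrit}, the number of members of $\mathcal{F}(X)$ for which the conclusion fails is at most
\[
\big(C_2 \ell^{-k/2} + o(1)\big) |\mathcal{F}(X)|,
\]
with $C_2$ independent of $k$. Let $X \to \infty$ and then $k \to \infty$.
\end{proof}

\section{The descent pairing}
\label{sMatrix}
This section and the next prove Theorem \ref{tTwist}. We may assume that $W(m) < 1/2$. Two facts will be used repeatedly. They apply to $M$, to the twisted modules $\MM$ defined below, to their duals, and to all subquotients of these.
\begin{enumerate}
\item[(F1)] All local cohomology groups at a silent prime vanish. Indeed, Frobenius acts as $-1$ on every composition factor and on its dual, and the local Euler characteristic is trivial.
\item[(F2)] Let $E$ be the extension of $E_1$ cut out by $M$ or $\MM$. Then restriction from $G_\Q$ to $G_E$ is injective on $H^1$, because $\iota$ is central in $\Gal(E/\Q)$ and acts as $-1$. In particular, a full class $v \in H^1(\Q, M)$ satisfies $v(G_E) = M$.
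\end{enumerate}

\subsection{Local conditions}
\begin{lemma}
\label{lAux}
There is a set $S$ of $O(L)$ primes, containing the divisors of $mm_0$ and disjoint from the $Q_i$, such that $H^1(G_S, M)$ and $H^1(G_S, M^\ast)$ inject into the sums of the local cohomology groups at $S$. The product $m'$ of $m$ and the added primes satisfies $W(m') \leq 2W(m)$.
\end{lemma}

\begin{proof}
Start with the divisors of $mm_0$. Both cohomology groups have dimension $O(L)$, by d\'evissage and class field theory for $E_1$. Suppose that $x \neq 0$ lies in one of the two kernels. By (F2), some $\sigma \in G_E$ has $x(\sigma) \neq 0$. Apply Lemma \ref{lW}(c) to the extension of $E$ cut out by $x$. It gives $\gg Y/\log Y$ primes in $(Y, 2Y]$ with Frobenius conjugate to $\sigma$. These primes are not silent, and $x$ is locally non-trivial at each of them. By Lemma \ref{lW}(b), we can add one of them while multiplying $W$ by at most $1 + Y^{-1/5}$.

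A class in one of the new kernels is unramified at the added prime, so it lies in the old kernel. Hence the process stops after $O(L)$ steps.
\end{proof}

We replace $m$ by $m'$. Let $\GG$ be the Galois group of the maximal extension unramified outside $S \cup \bigcup_i Q_i \cup \{\infty\}$. By (F1) we have $H^1(\GG, M) = H^1(G_S, M)$. We identify this group with its image $\mathcal{I}$ in
\[
\mathcal{H} = \bigoplus_{p \in S} H^1(G_p, M).
\]

For $\alpha = (\alpha_1, \dots, \alpha_k)$ with $\alpha_i \in \FF_\ell^S$, put
\[
Q_i^\alpha = \{q \in Q_i : (\chi_q(p))_{p \in S} = \alpha_i\}, \qquad Q^\alpha = \prod_i Q_i^\alpha.
\]
There are $\exp(O(L))$ choices of $\alpha$. For $p \in S$ and $\mathbf{q} \in Q^\alpha$, the $G_p$-module $T_{\mathbf{q}}$ depends only on $\alpha$. Let $\mathcal{U}_p = H^1_f(G_p, T_{\mathbf{q}})/\pi$ and $\mathcal{U} = \bigoplus_p \mathcal{U}_p \subseteq \mathcal{H}$. Put $V = \mathcal{I} \cap \mathcal{U}$. Let $V^\ast \subseteq H^1(\GG, M^\ast)$ be the annihilator of $\mathcal{U}$ under the sum $\langle \cdot, \cdot \rangle_S$ of the local pairings. By Poitou--Tate duality and Lemma \ref{lAux}, $V^\ast$ is dual to $\mathcal{H}/(\mathcal{I} + \mathcal{U})$.

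\begin{lemma}
\label{lBalanced}
If $Q^\alpha$ meets $\mathcal{A}$, then $\dim V = \dim V^\ast$.
\end{lemma}

\begin{proof}
Take $\mathbf{q} \in Q^\alpha \cap \mathcal{A}$. By (P1) and \cite{Fal}, $T_{\mathbf{q}} \otimes \Q_\ell$ is cut out of $V_\ell A'$ by an idempotent of $\mathrm{End}_\Q(A') \otimes \Q_\ell$. It has no $G_p$-invariants, so
\[
\dim \mathcal{U}_p = \dim M^{G_p} + \mathrm{rank}_O H^1_f(G_p, T_{\mathbf{q}}).
\]
The rank is zero for $p \neq \ell$, while $H^1_f(G_\ell, V_\ell A') \cong \mathrm{Lie}(A') \otimes \Q_\ell$. The $\mathrm{End}_\Q(A')$-modules $\mathrm{Lie}(A')$ and $H_1(A'(\mathbb{C}), \Q)^+$ are isomorphic, since they become so over $\mathbb{R}$. Hence the rank at $\ell$ is the dimension of the invariants of complex conjugation on $M$. As $M$ and $M^\ast$ have no global invariants, the Greenberg--Wiles formula gives the result.
\end{proof}

We discard the $\alpha$ with $\dim V \neq \dim V^\ast$. For each remaining $\alpha$ we choose decompositions, not depending on the $\chi_q$,
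\[
\mathcal{U} = V \oplus \mathcal{U}', \qquad \mathcal{H} = (\mathcal{I} + \mathcal{U}) \oplus \mathcal{D}.
\]
Then $\mathcal{C} = \mathcal{U}' \oplus \mathcal{D}$ is a complement of $\mathcal{I}$, and $V^\ast$ is dual to $\mathcal{D}$.

\subsection{The symbol}
Let $\mathcal{X}$ be the vector space of pairs $\xi = (\psi, \varepsilon)$, where $\varepsilon \in \FF_\ell^S$ and $\psi \in \Hom(\GG, \FF_\ell)$ vanishes on $G_p$ for all $p \in S$. Take $\xi_1, \dots, \xi_j \in \mathcal{X}$ and put $R = \FF_\ell[t_1, \dots, t_j]/(t_1^2, \dots, t_j^2)$. Let $\MM$ be the twist of $M \otimes R$ by the character $\prod_i (1 + t_i \psi_i)$. Define
\[
\loc: H^1(\GG, \MM) \to \mathcal{H} \otimes R, \qquad \loc(x) = \Big(\prod_i (1 + t_i \varepsilon_{i, p}) \cdot x|_{G_p}\Big)_{p \in S}.
\]
We use the same formula for families of local classes. The scalars $\varepsilon$ have no effect on Selmer groups, and will later be chosen at random.

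\begin{lemma}
\label{lLift}
The induced map $H^1(\GG, \MM) \to (\mathcal{H}/\mathcal{C}) \otimes R$ is bijective.
\end{lemma}

\begin{proof}
We prove this for $\MM \otimes_R I$, with $I$ any finite $R$-module, by induction on the length of $I$. For $I = \FF_\ell$ it is the equality $\mathcal{H} = \mathcal{I} \oplus \mathcal{C}$. An exact sequence $0 \to \FF_\ell \to I \to I' \to 0$ gives a sequence of Galois modules that splits over $G_p$ for each $p \in S$. By (F1), the connecting map to $H^2(\GG, M)$ therefore takes values in the everywhere locally trivial classes. These vanish, by Poitou--Tate duality and Lemma \ref{lAux}. Since all the groups $H^0$ vanish, the groups $H^1$ form a short exact sequence. We conclude by the five lemma.
\end{proof}

For $v \in V$, let $\tilde{v} \in H^1(\GG, \MM)$ be the unique class with $\loc(\tilde{v}) \in v + \mathcal{C} \otimes R$. It reduces to $v$ modulo the $t_i$. For $w \in V^\ast$ define
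\[
B_{v, w}(\xi_1, \dots, \xi_j) = \text{the coefficient of } t_1 \cdots t_j \text{ in } \langle \loc(\tilde{v}), w \rangle_S.
\]

\subsection{Expansion of the pairing}
Fix $\mathbf{q}^0 \in Q^\alpha$ and arbitrary vectors $\varepsilon(q) \in \FF_\ell^S$. For $q \in Q_i^\alpha$ put $\xi(q) = (\chi_q - \chi_{q_i^0}, \varepsilon(q)) \in \mathcal{X}$. Write $O' = O/\pi^{k + 1}$.

\begin{proposition}
\label{pMatrix}
The symbol $B_{v, w}$ is multilinear on $\mathcal{X}^j$. There are free $O'$-modules $\mathbf{V}, \mathbf{V}^\ast$ with reductions $V, V^\ast$, and bilinear forms $\beta_{\mathbf{q}}: \mathbf{V} \times \mathbf{V}^\ast \to \pi O'$ for $\mathbf{q} \in Q^\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] The reduction of any class in $H^1_f(\Q, T_{\mathbf{q}})$ lies in $V$ and lifts to the left kernel of $\beta_{\mathbf{q}}$.
\item[(b)] We have $\beta_{\mathbf{q}} = \sum_{I \subseteq \{1, \dots, k\}} \beta_I$, where $\beta_I$ depends only on $(q_i)_{i \in I}$ and is divisible by $\pi^{|I|}$.
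\item[(c)] For $I = \{1, \dots, j\}$ and lifts $\mathbf{v}, \mathbf{w}$ of $v, w$ we have
\[
\beta_I(\mathbf{v}, \mathbf{w}) \equiv -\pi^j B_{v, w}(\xi(q_1), \dots, \xi(q_j)) \bmod \pi^{j + 1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T' = T_{\mathbf{q}^0}/\pi^{k + 1}$. Modules of continuous cochains with values in $T'$ are flat, hence free, over the Artinian ring $O'$. A decomposition of a free $O'$-module can be constructed or checked modulo $\pi$. We denote reduction by a bar.

Let $\mathbf{P}$ be a complement of the coboundaries in $C^1(\GG, T')$; it exists because $M^{\GG} = 0$. It is then also a complement of the coboundaries for each $T_{\mathbf{q}}$. Set
\[
\mathbf{N} = C^2(\GG, T') \oplus \bigoplus_{p \in S} C^1(G_p, T').
\]
Write $\xi(q_i) = (\psi_i, \varepsilon_i)$ and $(\psi, \varepsilon) = \sum_i \xi(q_i)$. Define $\partial_{\mathbf{q}}: \mathbf{P} \to \mathbf{N}$ by
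\[
\partial_{\mathbf{q}} x = \Big((\sigma, \tau) \mapsto \zeta^{\psi(\sigma)} \sigma x(\tau) - x(\sigma\tau) + x(\sigma), \ \ (\zeta^{\varepsilon_p} x|_{G_p})_p\Big).
\]
The first component is the coboundary map of $T_{\mathbf{q}}$. Let $\partial_0$ be the map with $\psi = \varepsilon = 0$. All of these maps have the same reduction $\overline{\partial}$, which is injective by Lemma \ref{lAux}.

The local cocycles of $T_{\mathbf{q}^0}$ with class in $H^1_f$ form a saturated submodule of the local cochains. Their image $\mathbf{U} \subseteq \mathbf{N}$ is thus a direct summand, and $\overline{\mathbf{U}}$ consists of the local cocycles with class in $\mathcal{U}$. Write $\mathbf{U} = \mathbf{V} \oplus \mathbf{U}'$, where $\overline{\mathbf{V}} = \overline{\partial}\,\overline{\mathbf{P}} \cap \overline{\mathbf{U}} \cong V$ and where $\overline{\mathbf{U}'}$ consists of the local cocycles with class in $\mathcal{U}'$. Let $\mathbf{D}$ be spanned by lifts of local cocycles representing a basis of $\mathcal{D}$, and put $\mathbf{V}^\ast = \Hom(\mathbf{D}, O')$.

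As $\mathcal{I} \cap \mathcal{C} = 0$, the sum $\overline{\partial}\,\overline{\mathbf{P}} + \overline{\mathbf{U}'} + \overline{\mathbf{D}}$ is direct. So there is a summand $\mathbf{E}$ such that, for every $\mathbf{q}$,
\[
\mathbf{N} = \partial_{\mathbf{q}} \mathbf{P} \oplus \mathbf{U}' \oplus \mathbf{D} \oplus \mathbf{E}.
\]
Let $\mathrm{pr}_{\mathbf{q}}$ be the projection onto $\mathbf{D}$, and define $\beta_{\mathbf{q}}(\mathbf{v}, \mathbf{w}) = \mathbf{w}(\mathrm{pr}_{\mathbf{q}} \mathbf{v})$. This vanishes modulo $\pi$.

A Selmer class is represented modulo $\pi^{k + 1}$ by some $x \in \mathbf{P}$ with $\partial_{\mathbf{q}} x = \mathbf{v} + \mathbf{u}' \in \mathbf{V} \oplus \mathbf{U}'$. Then $\mathrm{pr}_{\mathbf{q}} \mathbf{v} = 0$, and $\mathbf{v}$ reduces to the class of $\overline{x}$. This proves (a).

Let $s: \mathbf{N} \to \mathbf{P}$ and $\mathrm{pr}_0: \mathbf{N} \to \mathbf{D}$ be the coordinate maps of the decomposition formed with $\partial_0$. Then
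\begin{equation}
\label{eNeumann}
\mathrm{pr}_{\mathbf{q}} = \sum_{r \geq 0} \mathrm{pr}_0 \circ \big((\partial_0 - \partial_{\mathbf{q}}) s\big)^r, \qquad \partial_{\mathbf{q}} - \partial_0 = \sum_{J \neq \emptyset} \partial_J,
\end{equation}
where
\[
\partial_J x = \Big((\sigma, \tau) \mapsto \prod_{i \in J} (\zeta^{\psi_i(\sigma)} - 1) \cdot \sigma x(\tau), \ \ \big(\prod_{i \in J} (\zeta^{\varepsilon_{i, p}} - 1) \cdot x|_{G_p}\big)_p\Big).
\]
Expand (\ref{eNeumann}), and let $\beta_I$ collect the terms whose sets $J$ have union $I$. This gives (b). Modulo $\pi^{|I| + 1}$, only the terms with disjoint sets $J$ survive, and in them we may replace each $\zeta^a - 1$ by $a\pi$.

Now reduce all the modules modulo $\pi$ and tensor with $R$. For arbitrary $\xi_1, \dots, \xi_j \in \mathcal{X}$, repeat the construction with $1 + t_i a$ in place of $\zeta^a$ in the $i$-th factor. By (\ref{eNeumann}), the coefficient of $t_1 \cdots t_j$ in the resulting form is the same sum over disjoint sets, without the factor $\pi^j$. It is visibly multilinear in the $\xi_i$. On the other hand, a cocycle in $\overline{\mathbf{P}} \otimes R$ representing $\tilde{v}$ has image $v + u' + d$, with $u' \in \overline{\mathbf{U}'} \otimes R$ and $d \in \overline{\mathbf{D}} \otimes R$. So $v$ projects to $-d$. Since $w$ annihilates $\mathcal{U}$, we have $w(d) = \langle \loc(\tilde{v}), w \rangle_S$. This proves (c) and the multilinearity.
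\end{proof}

\section{Oscillation of the symbol}
\label{sOsc}
The symbol can vanish identically for reasons of symmetry. For a full $v \in V$, let $\Delta_j(v) \subseteq H^1(\Q, M^\ast)$ be the space of classes $J_\ast v$, where $J: M \to M^\ast$ runs through the equivariant maps with
\[
\langle x, Jx' \rangle = (-1)^{j - 1} \langle x', Jx \rangle \quad \text{for all } x, x' \in M.
\]
By (F2), the class $J_\ast v$ determines $J$. Since $\ell$ is odd, we obtain
\begin{equation}
\label{eDelta}
\Delta_j(v) \cap \Delta_{j + 1}(v) = 0, \qquad |\Delta_j(v)| \leq \ell^{(\dim M)^2}.
\end{equation}

From now on the vectors $\varepsilon(q)$ are uniformly random, independent of each other and of all earlier choices. Define $f_{v, w}$ on $Q_1 \times \dots \times Q_j$ by
\[
f_{v, w}(q_1, \dots, q_j) = \ee\big(-B_{v, w}(\xi(q_1), \dots, \xi(q_j))\big)
\]
if $q_i \in Q_i^\alpha$ for all $i \leq j$, and by zero otherwise. If $Q^\alpha$ is empty, we put $f_{v, w} = 0$.

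\begin{proposition}
\label{pOsc}
If $v \in V$ is full and $w \in V^\ast - \Delta_j(v)$, then $\EE \|f_{v, w}\|^{2^j} \ll W(m)$.
\end{proposition}

By multilinearity, $\|f_{v, w}\|^{2^j}$ is at most the average over $q_i, q_i' \in Q_i$ of
\begin{equation}
\label{eDiff}
\prod_{i \leq j} \mathbf{1}_{q_i, q_i' \in Q_i^\alpha} \cdot \ee\big(B_{v, w}(\xi_1, \dots, \xi_j)\big), \qquad \xi_i = \big(\chi_{q_i} - \chi_{q_i'}, \ \varepsilon(q_i) - \varepsilon(q_i')\big).
\end{equation}
Fix $q_i, q_i'$ for $i < j$, and condition on the values of $\chi$ and $\varepsilon$ at these primes. We may assume that they lie in $Q_i^\alpha$. By Lemma \ref{lW}(b), at a cost of $O(W(m))$ we may also assume that $q_i \neq q_i'$ and $W(m \prod_{i < j} q_i q_i') < 1$. Let $S'$ be the union of $S$ and these primes. We write $q, q'$ for $q_j, q_j'$ and $(\psi, \varepsilon)$ for $\xi_j$. We will show that the expected average of (\ref{eDiff}) over $q, q'$ is $O(1/Z)$.

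\subsection{A dual lift}
For the rest of the proof, $R$, $\MM$, $\loc$ and $\tilde{v}$ are formed with $\xi_1, \dots, \xi_{j - 1}$ only. Put $t = t_1 \cdots t_{j - 1}$. By Lemma \ref{lLift},
\[
\mathcal{H} \otimes R = \loc H^1(\GG, \MM) \oplus (\mathcal{C} \otimes R).
\]
Let $\lambda_w$ be the functional that vanishes on the first summand, and is the coefficient of $t$ in $\langle \cdot, w \rangle_S$ on the second. By Poitou--Tate duality and (F1), there is a class $\tilde{w} \in H^1(\GG, \MM^\ast)$ such that
\begin{equation}
\label{ewtilde}
\lambda_w(\loc(x)) = \sum_{p \in S} \inv_p(x_p \cup \tilde{w})
\end{equation}
for every family $x = (x_p)_{p \in S}$ of local classes.

We have $\lambda_w(tx) = \langle x, w \rangle_S$ for all $x \in \mathcal{H}$, as one checks on $\mathcal{I}$ and on $\mathcal{C}$. By Lemma \ref{lAux}, restriction to the submodule $t\MM \cong M$ therefore sends $\tilde{w}$ to $w$. Using (F1), we fix cocycles on $G_{S'}$ representing $\tilde{v}$ and $\tilde{w}$. Let $E$ be the extension of $E_1$ cut out by $\MM$.

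\begin{lemma}
\label{lNondeg}
There are $\sigma_1, \sigma_2 \in G_E$ with $\langle \tilde{v}(\sigma_1), \tilde{w}(\sigma_2) \rangle \neq \langle \tilde{v}(\sigma_2), \tilde{w}(\sigma_1) \rangle$.
\end{lemma}

\begin{proof}
On $G_E$, both cocycles are $G_\Q$-equivariant homomorphisms. Some inertia element at $q_i$ acts on $\MM$ as $1 + t_i$, so $\tilde{v}(G_E)$ is an $R$-submodule. It surjects onto $M$ by (F2). By Nakayama's lemma, $\tilde{v}(G_E) = \MM$.

Suppose that the lemma fails. Then $\tilde{v}(\sigma) = 0$ implies $\tilde{w}(\sigma) = 0$ for $\sigma \in G_E$. So $\tilde{w} = J \circ \tilde{v}$ on $G_E$ for an equivariant map $J: \MM \to \MM^\ast$, and the form $[x, x'] = \langle x, Jx' \rangle$ is symmetric. Invariance under inertia at $q_i$ gives $[t_i x, x'] = -[x, t_i x']$. Hence $[x, x']_0 = [tx, x']$ is a well-defined equivariant form on $M$, and
\[
[x', x]_0 = (-1)^{j - 1} [x, x']_0.
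\]
For $\sigma \in G_E$ we have $\langle x, w(\sigma) \rangle = \langle tx, \tilde{w}(\sigma) \rangle = [x, v(\sigma)]_0$. By (F2) this means that $w \in \Delta_j(v)$, a contradiction.
\end{proof}

\subsection{Reciprocity}
The lift of $v$ formed with all of $\xi_1, \dots, \xi_j$ is represented by a cocycle $\tilde{v} + t_j v'$. Here $v' \in C^1(\GG, \MM)$ satisfies
\[
dv' = -\psi \cup \tilde{v}.
\]
For $p \in S$ the restriction of $v'$ to $G_p$ is a cocycle. By the definition of the lift, $\loc((v' + \varepsilon_p \tilde{v})_p)$ lies in $\mathcal{C} \otimes R$. Thus (\ref{ewtilde}) gives
\begin{equation}
\label{eB}
B_{v, w}(\xi_1, \dots, \xi_j) = \sum_{p \in S} \inv_p(v' \cup \tilde{w}) + \sum_{p \in S} \varepsilon_p \inv_p(\tilde{v} \cup \tilde{w}).
\end{equation}
Changing $\varepsilon$ changes $v'$ by a global cocycle. By (F1) and global reciprocity, the first sum does not depend on $\varepsilon$. We distinguish two cases.

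\subsection*{Case I: $\inv_p(\tilde{v} \cup \tilde{w}) \neq 0$ for some $p \in S$}
If $q \neq q'$, then $\varepsilon$ is uniformly distributed, and (\ref{eDiff}) has mean zero by (\ref{eB}). The terms $q = q'$ contribute $O(1/Z)$.

\subsection*{Case II: all of these invariants vanish}
The ring of $S'$-integers has trivial class group, so $H^2(G_{S'}, \mu_\ell)$ injects into the Brauer group of $\Q$. By (F1), we may therefore fix $\eta \in C^1(G_{S'}, \mu_\ell)$ with $d\eta = \tilde{v} \cup \tilde{w}$. Then
\[
v' \cup \tilde{w} - \psi \cup \eta
\]
is a $2$-cocycle on $\GG$. Its invariants at $S$ add up to (\ref{eB}).

At a prime $p \in \bigcup_i Q_i$, (F1) gives a unique $n_p \in \MM^\ast$ with $\tilde{w} = dn_p$ on $G_p$. Then
\[
\kappa_p = \eta + \tilde{v} \cup n_p
\]
is a cocycle on $G_p$ with values in $\mu_\ell$. Since $d(v' \cup n_p) = -\psi \cup \tilde{v} \cup n_p - v' \cup \tilde{w}$, our $2$-cocycle is cohomologous on $G_p$ to $-\psi \cup \kappa_p$. Global reciprocity now gives
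\[
B_{v, w}(\xi_1, \dots, \xi_j) = \sum_{p \in \bigcup_i Q_i} \inv_p\big((\chi_q - \chi_{q'}) \cup \kappa_p\big).
\]

The class $\kappa_p$ is unramified for $p \notin S'$. Hence $\chi_q$ contributes only at $q$ and at the primes $p \in S' - S$. At such a $p$, its contribution is $\chi_q(p)$ times an integer that does not depend on $q$. Moreover $\chi_q(p) = \pm \inv_q(\chi_q \cup (p))$, where $(p)$ denotes the Kummer class and the sign is universal. So there is an integer $a_0$, composed of primes of $S' - S$, such that
\begin{equation}
\label{eh}
B_{v, w}(\xi_1, \dots, \xi_j) = h(q) - h(q'), \qquad h(q) = \inv_q\big(\chi_q \cup (\kappa_q + (a_0))\big).
\end{equation}
This holds for every choice of decomposition groups at $q$ and $q'$. We choose these independently and Haar randomly. The contributions of distinct $q, q'$ are then independent, and it remains to prove that
\begin{equation}
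\label{eGoal}
\avg_{q \in Q_j} \EE \, \mathbf{1}_{q \in Q_j^\alpha} \, \ee(h(q)) \ll 1/Z.
\end{equation}

By orthogonality, $\mathbf{1}_{q \in Q_j^\alpha}$ is an average of roots of unity times $\ee(\chi_q(a_1))$, with $a_1$ composed of primes of $S$. We may thus drop the indicator and replace $a_0$ by an arbitrary integer $a$ composed of primes of $S'$. The class $\kappa_q + (a)$ is unramified, and $\chi_q$ is ramified at $q$. So the mean of $\ee(h(q))$ over $\chi_q$ is $1$ if this class vanishes, and $-1/(\ell - 1)$ otherwise.

Let $\sigma$ be the Frobenius element at $q$, and let $k_a$ be a Kummer cocycle for $a$. The class vanishes if and only if
\begin{equation}
\label{eFrob}
\eta(\sigma) + \big\langle \tilde{v}(\sigma), \sigma (\sigma - 1)^{-1} \tilde{w}(\sigma) \big\rangle + k_a(\sigma)
\end{equation}
is zero. The triple $(\tilde{v}, \tilde{w}, \eta)$ is a cocycle with values in a Heisenberg group. Together with $k_a$, it cuts out an admissible field $\Omega \supseteq E$ unramified outside $S'$, and (\ref{eFrob}) depends only on the image of $\sigma$ in $\Gal(\Omega/\Q)$.

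Take $\sigma_1, \sigma_2$ from Lemma \ref{lNondeg}, and let $z$ be their commutator. Then $z$ fixes $E$, and $\tilde{v}$, $\tilde{w}$ and $k_a$ vanish at $z$. However, the equation $d\eta = \tilde{v} \cup \tilde{w}$ gives
\[
\pm \eta(z) = \langle \tilde{v}(\sigma_1), \tilde{w}(\sigma_2) \rangle - \langle \tilde{v}(\sigma_2), \tilde{w}(\sigma_1) \rangle \neq 0.
\]
Replacing $\sigma$ by $\sigma z$ adds $\eta(z)$ to (\ref{eFrob}). So (\ref{eFrob}) vanishes for a proportion of exactly $1/\ell$ of the elements above the class of $Q_j$. Lemma \ref{lW}(c) now yields (\ref{eGoal}). This completes the proof of Proposition \ref{pOsc}. \qed

\subsection{Completing the proof of Theorem \ref{tTwist}}
For $\mathbf{q} \in Q^\alpha$ and $1 \leq j \leq k + 1$, let $V_j \subseteq V$ and $V_j^\ast \subseteq V^\ast$ be the images of the left and right kernels of $\beta_{\mathbf{q}} \bmod \pi^j$. These are decreasing chains. Since $\dim V = \dim V^\ast$, the Smith normal form shows that $\dim V_j = \dim V_j^\ast$.

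For $j \leq k$ define a pairing $V_j \times V_j^\ast \to \FF_\ell$ by
\[
(v, w)_j = \pi^{-j} \beta_{\mathbf{q}}(\mathbf{v}, \mathbf{w}) \bmod \pi,
\]
where $\mathbf{v}, \mathbf{w}$ are lifts in the kernels modulo $\pi^j$. It does not depend on the lifts, and it vanishes if $v \in V_{j + 1}$.

Let $c + 2 \leq j \leq k$. Fix $\alpha$ and the primes $q_i \in Q_i^\alpha$ for $i > j$. Refine the partition of $Q_1 \times \dots \times Q_j$ from (P2) by the conditions $q_i \in Q_i^\alpha$, and by the values of $\beta_I \bmod \pi^{j + 1}$ for all $I \neq \{1, \dots, j\}$. By Proposition \ref{pMatrix}(b), each of these $\beta_I$ either vanishes modulo $\pi^{j + 1}$ or ignores one of $q_1, \dots, q_j$. As $\dim V \ll L$, the partition is simple.

Let $\mathcal{B}$ be a part contained in the fibre of $\mathcal{A} \cap Q^\alpha$. On $\mathcal{B}$, the form $\beta_{\mathbf{q}} \bmod \pi^j$ is constant, and hence so are $V_i$ and $V_i^\ast$ for all $i \leq j$. By Proposition \ref{pMatrix}(c), $\ee((v, w)_j)$ is a constant multiple of $f_{v, w}$ on $\mathcal{B}$. The indicator of $v \in V_{j + 1}$ is at most the average of $\ee((v, w)_j)$ over $w \in V_j^\ast$. So for a full $v \in V_j$, inequality (\ref{eGCS}) gives
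\begin{equation}
\label{eStep}
|\{\mathbf{q} \in \mathcal{B} : v \in V_{j + 1}\}| \leq \frac{|V_j^\ast \cap \Delta_j(v)|}{|V_j^\ast|} |\mathcal{B}| + \prod_{i \leq j} |Q_i| \sum_{w \in V^\ast - \Delta_j(v)} \|f_{v, w}\|.
\end{equation}
There are $\exp(O(L^2))$ choices of $\alpha$, $\mathcal{B}$, $v$ and $w$. By Proposition \ref{pOsc} and H\"older's inequality, the expected total contribution of the last term is negligible.

Let $a_j$ be the expected number of pairs $(\mathbf{q}, v)$ with $\mathbf{q} \in \mathcal{A}$ and $v \in V_j$ full, divided by $|Q|$. The following inequalities hold up to negligible errors. First take $j = c + 2$ in (\ref{eStep}). Since $|V_j| = |V_j^\ast|$, we get from (\ref{eDelta}) that
\[
a_{c + 3} \leq \ell^{(\dim M)^2} \, \frac{\EE |\mathcal{A}|}{|Q|}.
\]

Next we claim that $a_{j + 2} \leq a_j/\ell$ for $c + 3 \leq j < k$. Split the pairs counted by $a_j$ into two sets. If $V_j^\ast \not\subseteq \Delta_j(v)$, then the ratio in (\ref{eStep}) is at most $1/\ell$. Suppose instead that $V_j^\ast \subseteq \Delta_j(v)$, and that $v \in V_{j + 1}$. Then $V_{j + 1}^\ast$ is non-zero, because $v \neq 0$. It meets $\Delta_{j + 1}(v)$ trivially by (\ref{eDelta}). So the ratio in (\ref{eStep}) at level $j + 1$ is at most $1/\ell$. In both cases the defining conditions are constant on the parts to which we apply (\ref{eStep}), and the claim follows.

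By Proposition \ref{pMatrix}(a), $\EE|\mathcal{A}'|/|Q| \leq a_{k + 1}$. Iterating the claim proves Theorem \ref{tTwist}, and with it Theorem \ref{tMain}. \qed

\section{Explicit examples}
Suppose that $G$ has exponent $\ell$. The class of $p$ modulo $\ell$ is independent of $\phi_0(\Frob_p)$. Hence the integer $b$ of (\ref{eb}) is the number of $G$-conjugacy classes of subgroups of order $\ell$ in $N_0$. This is strictly largest for $N_0 = G$. By Theorem \ref{tCount}, $100\%$ of $G$-extensions have $K^\cyc = \Q$, and we obtain the following.

\begin{corollary}
In Theorem \ref{tMain}, suppose that $G$ has exponent $\ell$. Then $A(K) = A(\Q)$ for $100\%$ of all $G$-extensions $K/\Q$.
\end{corollary}

For instance, let $G$ be the Heisenberg group of order $\ell^3$. It has $\ell + 2$ conjugacy classes of subgroups of order $\ell$, so there are $X(\log X)^{\ell + 1} (\log \log X)^{O(1)}$ such fields with $\ram(K) \leq X$. Take $A$ to be the curve $y^2 + y = x^3 - x$ of conductor $37$. Its mod $\ell$ representation is surjective for every $\ell$ \cite{Serre}, it has analytic rank one, and $A(\Q)$ is generated by $(0, 0)$. For every odd prime $\ell$ and $100\%$ of Heisenberg extensions $K/\Q$ of degree $\ell^3$, the point $(0, 0)$ therefore still generates $A(K)$, and $\Sha(A/K)[\ell^\infty]$ is finite.

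\end{document}
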